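\documentclass[10pt, oneside, reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\EE}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cC}{\mathcal C}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\iso}{\mathfrak{iso}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\rd}{\mathrm d}
\newcommand{\rH}{\mathrm H}
\newcommand{\rC}{\mathrm C}
\newcommand{\Cred}{\mathrm C^\bullet_{\mathrm{red}}}
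\newcommand{\Oloc}{\mathcal O_{\mathrm{loc}}}
\newcommand{\Act}{\mathrm{Act}}
\newcommand{\Inn}{\mathrm{InnerAct}}
\DeclareMathOperator{\Sym}{Sym}

\title{Framing anomalies from a long exact sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
What prevents the rotations of a quantized topological AKSZ theory on $\RR^n$ from being homotopically trivial?
Elliott and Gwilliam showed that the obstruction, the \emph{framing anomaly}, lies in the degree $n$ part of $\rH^\bullet_{\red}(\so(n)) \otimes \rH^\bullet_{\red}(L)$, where $L$ is the $L_\infty$ algebra of the target, and they gave a companion statement for inner actions.
We give a short proof of both statements.
It rests on the contractibility of $\iso(n)_{\dR}$ and the Poincar\'e lemma, and it needs no information about the cohomology, the invariant polynomials, or the representations of $\so(n)$.
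\end{abstract}

\maketitle

\section{Introduction}

A classical field theory that needs only an orientation of spacetime may need a framing once it is quantized.
The best known instance is Chern--Simons theory \cite{Witten}.
Elliott and Gwilliam \cite{EG} study this phenomenon for all topological AKSZ theories on $\RR^n$, in the Batalin--Vilkovisky (BV) formalism of \cite{Costello, CG}.
They begin with a quantization on which isometries act and translations are homotopically trivial, and they ask whether rotations can be trivialized as well.
In other words, they ask whether equivariance can be lifted along the inclusion of dg Lie algebras
\[
\fh = \so(n) \ltimes \RR^n_{\dR} \ \subset \ \fg = \iso(n)_{\dR}.
\]
By work of Elliott and Safronov \cite{ES}, trivializing rotations is the step that leads from an $\EE_n$-algebra of observables to a framed $\EE_n$-algebra, and so to invariants of oriented manifolds.
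The main result of Elliott and Gwilliam \cite[Theorem 5.1]{EG} identifies the group containing the obstruction to such a lift.
Our purpose is to give a simpler proof of that result, which appears below as Theorem~\ref{main_theorem}.

The argument fits in one line.
The obstruction lies in $\rH^1(\cC)$, where $\cC$ is the kernel of the restriction map $\Cred(\fg, \Oloc) \to \Cred(\fh, \Oloc)$ on reduced Lie algebra cochains with values in local functionals.
We will show that
\begin{equation} \label{summary_eqn}
\cC[1] \ \simeq \ \Cred(\fh, \Oloc) \ \simeq \ \Cred(\so(n), \Oloc) \ \simeq \ \Cred(\so(n)) \otimes \Cred(L)[n].
\end{equation}
The first equivalence holds because $\fg$ is contractible, the second because $\RR^n_{\dR}$ is contractible, and the third by the Poincar\'e lemma.
The theorem follows on taking $\rH^0$.

How does this compare with earlier work?
The only previous proof known to us is the original one, to which Costello, Francis and Gwilliam also refer in their recent treatment of Chern--Simons theory \cite[Section 4]{CFG}.
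That proof computes the cohomology of $\cC$ by a spectral sequence.
It identifies a page using the cohomology of semisimple Lie algebras with coefficients and Chern--Weil theory.
It then chooses generators of $\rH^\bullet(\so(n))$ and $\rH^\bullet(\mathrm{BSO}(n))$, determines the differential on them, computes the next page, and argues that the sequence degenerates.
The computation of that next page uses the long exact sequence of an ideal in an acyclic algebra.
Our observation is that $\cC$ is itself a subcomplex of an acyclic complex, so the long exact sequence can be applied at the outset.
All the other steps just listed then become unnecessary.

The individual ingredients are known.
The acyclicity we use is a version with coefficients of Cartan's theorem that the Weil algebra is acyclic \cite{Cartan}.
The contractibility of de Rham Lie algebras is noted in \cite[Section 3]{EG}, and Elliott, Gwilliam and Williams \cite[Section 5]{EGW} point out that their actions therefore carry little information on their own.
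The Poincar\'e lemma for local functionals of AKSZ theories is due to Barnich and Grigoriev \cite[Proposition 4.1]{BG}; a version is quoted in \cite{EG} from \cite{CG}.
We need an equivariant form of it, and we include a proof.
From field theory we import only the general order-by-order formalism that gives the word ``obstruction'' its meaning, on which \cite{EG} also relies.

\subsection{Overview of the Paper}
Section~\ref{AKSZ_section} describes the theories and proves the Poincar\'e lemma for their local functionals.
Section~\ref{action_section} recalls the isometry action and sets up the lifting problem.
In Section~\ref{anomaly_section} we state and prove the theorem, and afterwards we explain how to recover the Pontryagin classes that label the obstructions in \cite{EG}.

\section{Local Functionals of Topological AKSZ Theories} \label{AKSZ_section}

We work over $\CC$, with cohomological gradings and the Koszul sign rule.
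Fix $n \ge 1$.
Write $\Omega$ for the de Rham complex of $\RR^n$, and $\Omega_c$ for the subcomplex of compactly supported forms.
The integral of a form is understood to be the integral of its top degree part.

Let $L$ be a finite-dimensional $L_\infty$ algebra and put $V = L[1]$.
Its Chevalley--Eilenberg complex is $\rC^\bullet(L) = \CC \oplus \Cred(L)$, where
\[
\Cred(L) = \prod_{k \ge 1} \big((V^*)^{\otimes k}\big)^{S_k}.
\]
We denote the cohomologies of these complexes by $\rH^\bullet(L)$ and $\rH^\bullet_{\red}(L)$.

\begin{definition}
Let $\cE_L = \Omega \otimes L$ be the $L_\infty$ algebra obtained by tensoring $L$ with the commutative dg algebra $\Omega$.
When $L$ has a cyclic pairing of degree $n-3$, it is a classical BV theory with fields $\Omega \otimes V$, called a \emph{topological AKSZ theory} \cite{AKSZ, EG}.
\end{definition}

To describe local functionals, let $P_k$ be the space of $k$-linear functionals on $\Omega_c$ that are finite sums of expressions
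\[
(\alpha_1, \ldots, \alpha_k) \mapsto \int_{\RR^n} (D_1\alpha_1) \cdots (D_k \alpha_k) \, \rd^n x,
\]
where the $D_i \colon \Omega \to C^\infty(\RR^n)$ are differential operators.
The transpose of the de Rham differential makes $P_k$ a cochain complex.
The complex of \emph{local functionals} of $\cE_L$, modulo constants, is
\[
\Oloc = \prod_{k \ge 1} \big(P_k \otimes (V^*)^{\otimes k}\big)^{S_k},
\]
with the Chevalley--Eilenberg differential of $\cE_L$.
In terms of the classical action $S$, this differential is $\{S,-\}$.

Each $P_k$ contains the $S_k$-invariant element
\[
\mu_k(\alpha_1, \ldots, \alpha_k) = \int_{\RR^n} \alpha_1 \wedge \cdots \wedge \alpha_k
\]
of degree $-n$.
Define the \emph{transgression} map by
\[
\tau \colon \Cred(L)[n] \to \Oloc, \qquad \tau(f) = \mu_k \otimes f \quad \text{for $k$-linear $f$.}
\]
Thus $\tau(f)$ is the functional $A \mapsto \int f(A)$.

We will compare infinite products by means of the following standard fact.

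\begin{lemma} \label{filtration_lemma}
Let $\phi \colon \prod_{p \ge 1} X_p \to \prod_{p \ge 1} Y_p$ be a cochain map, and suppose that $\phi$ and both differentials preserve the filtrations by the subspaces $\prod_{p \ge r}$.
If $\phi$ is a quasi-isomorphism on each associated graded piece, then it is a quasi-isomorphism.
\end{lemma}

\begin{proof}
The cone of $\phi$ has acyclic graded pieces.
A cocycle in the $r$th step of its filtration can therefore be moved into step $r+1$ by subtracting the differential of an element $b_r$ of step $r$.
Repeat this process.
The sum of the $b_r$ converges in the product and is a primitive of the original cocycle.
\end{proof}

\begin{prop} \label{poincare_prop}
The map $\tau$ is a quasi-isomorphism.
For every vector field $X$, its image is annihilated by the operators on $\Oloc$ induced by the contraction $\iota_X$ and the Lie derivative $\mathcal L_X$.
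\end{prop}

\begin{proof}
If $D$ is one of the derivations $\rd$, $\iota_X$, $\mathcal L_X$ of $\Omega$, then by the Leibniz rule $D$ sends $\mu_k$ to the functional $\pm\int D(\alpha_1 \wedge \cdots \wedge \alpha_k)$.
This vanishes for $\rd$ by Stokes' theorem, for $\iota_X$ because a contraction has no top degree part, and for $\mathcal L_X = \rd\iota_X + \iota_X\rd$ by the previous two cases.
This proves the second claim, and shows that the de Rham part of the differential kills $\tau(f)$.
The rest of the differential inserts the operations $\wedge \otimes \ell_j$, where $\ell_1, \ell_2, \ldots$ are the brackets of $L$.
Inserting a $j$-fold wedge product into $\mu_k$ gives $\mu_{k+j-1}$, so $\tau$ is a cochain map.

Now filter by $k$.
On the $k$th graded piece, $\tau$ is obtained from the map $\CC\mu_k \to P_k$ by tensoring with the complex $(V^*)^{\otimes k}$ and taking $S_k$-invariants.
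Both operations preserve quasi-isomorphisms.
By Lemma~\ref{filtration_lemma}, it remains to show that $\CC\mu_k \to P_k$ is a quasi-isomorphism.

On $(\RR^n)^k$ use the coordinates $x = x_1$ and $y = (x_2 - x_1, \ldots, x_k - x_1)$.
Given $\alpha_1, \ldots, \alpha_k \in \Omega_c$, let $\omega = \alpha_1 \boxtimes \cdots \boxtimes \alpha_k$ be their external product, and write its Taylor expansion along the diagonal $y = 0$ as
\[
\widehat\omega = \sum_{I,J} \omega_{I,J} \wedge y^I \rd y^J, \qquad \omega_{I,J} \in \Omega_c.
\]
Let $T$ be the restricted dual of the polynomial de Rham complex $\CC[y, \rd y]$, that is, the span of the functionals dual to the monomials $y^I \rd y^J$.
Consider the map
\begin{equation} \label{normal_form_eqn}
\Omega[n] \otimes T \to P_k, \qquad \beta \otimes \lambda \mapsto \Big( \omega \mapsto \int_{\RR^n} \beta \wedge (1 \otimes \lambda)(\widehat\omega) \Big).
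\end{equation}
It is a cochain map, by Stokes' theorem and the identity $\rd = \rd_x + \rd_y$.
It is surjective: an element of $P_k$ integrates finitely many $x$- and $y$-derivatives of components of $\omega$ along $y=0$ against smooth functions, and integration by parts removes the $x$-derivatives.
To see that it is injective, take $\gamma \in \Omega_c$ and a compactly supported function $\chi$ equal to $1$ near the support of $\gamma$.
The form $\chi(x_2) \cdots \chi(x_k)\, \gamma(x) \wedge y^I \rd y^J$ is a finite sum of external products, and its Taylor expansion is $\gamma \wedge y^I \rd y^J$.
Evaluating on these forms recovers each coefficient $\beta$.

So \eqref{normal_form_eqn} is an isomorphism.
By the smooth and polynomial Poincar\'e lemmas, $\Omega$ and $T$ have one-dimensional cohomology, spanned respectively by $1$ and by evaluation at $y=0$.
The tensor product of these two elements maps to $\mu_k$.
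\end{proof}

\section{Quantizing the de Rham Isometry Action} \label{action_section}

\begin{definition}
For a Lie algebra $\fk$, let $\fk_{\dR}$ be the semidirect product $\fk \ltimes \fk[1]$ for the adjoint action, with differential the identity map $\fk[1] \to \fk$.
Writing $\iso(n) = \so(n) \ltimes \RR^n$, and complexifying throughout, set
\[
\fg = \iso(n)_{\dR}, \qquad \fh = \so(n) \ltimes \RR^n_{\dR} \subset \fg.
\]
\end{definition}

Let an infinitesimal isometry $X$ act on $\Omega$ by $\mathcal L_X$, and let its copy in degree $-1$ act by $\iota_X$.
Cartan's identities say that this is an action of $\fg$ by derivations.
Hence $\fg$ acts on $\cE_L$, and $\Oloc$ is a dg $\fg$-module.
This is the classical action that one wants to quantize.

For a finite-dimensional dg Lie algebra $\fa$ and a dg $\fa$-module $M$, the reduced Chevalley--Eilenberg complex is
\[
\Cred(\fa, M) = \prod_{p \ge 1} \Sym^p(\fa^*[-1]) \otimes M.
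\]
One regards its elements as $M$-valued functions of a background field in $\fa[1]$ that vanish when the background field is zero.

\begin{definition}
For a dg Lie subalgebra $\fa \subset \fg$, the deformation complexes of the action and of the inner action are
\[
\Act_{\fa} = \Cred(\fa, \Oloc), \qquad \Inn_{\fa} = \Cred(\fa, \Omega[n] \oplus \Oloc).
\]
\end{definition}

These are the complexes used in \cite[Section 5]{EG}.
The summand $\Omega[n]$ accounts for Lagrangian densities that involve only the background field.

We now recall the role of these complexes.
Fix a quantization of $\cE_L$.
An \emph{$\fa$-equivariant prequantization} is a family of effective interactions, depending on a background field in $\fa[1]$, that satisfies the renormalization group equation and the locality axiom.
It must recover the classical equivariant theory modulo $\hbar$, and the given quantization when the background field is zero.
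It is an \emph{$\fa$-equivariant quantization} if it also satisfies the equivariant quantum master equation.
Here terms involving only the background field are discarded; keeping them gives the \emph{inner} versions of these notions.

We use the general obstruction theory of \cite[Chapter 5, Section 11]{Costello}, in the equivariant form of \cite[Chapter 13, Section 2]{CG}.
For an $\fa$-equivariant quantization modulo $\hbar^r$, with $r \ge 1$, it says the following.
\begin{enumerate}
\item[(Q1)] The extensions to an equivariant prequantization modulo $\hbar^{r+1}$ form a nonempty torsor for the degree zero part $\Act^0_{\fa}$. We write the action of $J \in \Act^0_{\fa}$ as $I \mapsto I + \hbar^r J$.
\item[(Q2)] Each extension $I$ determines a cocycle $O(I) \in \Act^1_{\fa}$, which is zero exactly when $I$ satisfies the master equation modulo $\hbar^{r+1}$. Moreover $O(I + \hbar^r J) = O(I) + \rd J$, where $\rd$ is the differential of $\Act_{\fa}$.
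\end{enumerate}
These constructions commute with restriction to a subalgebra, and the same statements hold for inner quantizations with $\Inn$ in place of $\Act$.
They are not special to AKSZ theories.

Now fix an $\fh$-equivariant quantization.
A \emph{lift modulo $\hbar^r$} is a $\fg$-equivariant quantization modulo $\hbar^r$ whose restriction to $\fh$ is the fixed one.
The classical action is the lift modulo $\hbar$.
Restriction of cochains is surjective, because $\fg^* \to \fh^*$ is, so its kernel $\cC$ fits into a short exact sequence
\begin{equation} \label{ses_eqn}
0 \to \cC \to \Act_{\fg} \to \Act_{\fh} \to 0.
\end{equation}
In particular, $\cC$ is the homotopy fiber studied in \cite{EG}.
In the inner case, as there, we take both quantizations to be inner and replace $\Act$ by $\Inn$ in \eqref{ses_eqn}.

\begin{lemma} \label{lifting_lemma}
In either case, a lift modulo $\hbar^r$ determines a class in $\rH^1(\cC)$ that vanishes if and only if it extends to a lift modulo $\hbar^{r+1}$.
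\end{lemma}

\begin{proof}
Consider the extensions $I$ in (Q1) whose restriction to $\fh$ is the fixed quantization modulo $\hbar^{r+1}$.
By (Q1) and the exactness of \eqref{ses_eqn}, they form a nonempty torsor for $\cC^0$.
For each of them $O(I)$ restricts to zero, and so lies in $\cC^1$.
By (Q2), the cocycles $O(I)$ fill out exactly one cohomology class of $\cC$.
This class is zero precisely when $O(I) = 0$ for some such $I$.
\end{proof}

\section{Computation of the Obstruction Group} \label{anomaly_section}

We can now state the theorem of Elliott and Gwilliam.

\begin{theorem} \label{main_theorem}
Let $\cE_L$ be a topological AKSZ theory on $\RR^n$ with a chosen $\so(n) \ltimes \RR^n_{\dR}$-equivariant quantization.
At each order in $\hbar$, the obstruction to an $\iso(n)_{\dR}$-equivariant lift is an element of
\begin{equation} \label{outer_eqn}
\bigoplus_{i+j=n} \rH^i_{\red}(\so(n)) \otimes \rH^j_{\red}(L),
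\end{equation}
and the obstruction to an inner lift is an element of
\begin{equation} \label{inner_eqn}
\bigoplus_{i+j=n} \rH^i_{\red}(\so(n)) \otimes \rH^j(L).
\end{equation}
In each case the displayed group is $\rH^1(\cC)$.
More generally, $\rH^q(\cC)$ is the same sum taken over $i+j = n+q-1$.
\end{theorem}

All three equivalences in \eqref{summary_eqn} come from the homotopy invariance of Lie algebra cochains, so we record that first.

\begin{lemma} \label{invariance_lemma}
Let $\fa$ be a finite-dimensional dg Lie algebra and $M$ a dg $\fa$-module.
\begin{enumerate}
\item[(a)] If the inclusion of a dg Lie subalgebra $\fb \subset \fa$ is a quasi-isomorphism, then so is the restriction map $\Cred(\fa, M) \to \Cred(\fb, M)$.
\item[(b)] If a map $N \to M$ of dg $\fa$-modules is a quasi-isomorphism, then so is $\Cred(\fa, N) \to \Cred(\fa, M)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The terms of the differential that involve the bracket or the action raise the symmetric degree $p$.
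The $p$th graded piece of $\Cred(\fa, M)$ is therefore $\Sym^p(\fa^*[-1]) \otimes M$, with the differential induced by those of the underlying complexes of $\fa$ and $M$.
Over $\CC$, duals, symmetric powers and tensor products preserve quasi-isomorphisms.
Both claims follow from Lemma~\ref{filtration_lemma}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main_theorem}]
Put $M = \Oloc$ and $B = \Cred(L)$.
In the inner case put instead $M = \Omega[n] \oplus \Oloc$ and $B = \rC^\bullet(L)$, and extend $\tau$ by sending $1$ to the constant function $1 \in \Omega^0$.
By Proposition~\ref{poincare_prop} and the ordinary Poincar\'e lemma, in both cases $\tau \colon B[n] \to M$ is a quasi-isomorphism of $\fg$-modules, where $\fg$ acts trivially on $B$.

The complex underlying $\fg$ is the cone of an identity map, so $0 \subset \fg$ is a quasi-isomorphism.
By Lemma~\ref{invariance_lemma}(a), the middle term $\Cred(\fg, M)$ of \eqref{ses_eqn} is quasi-isomorphic to $\Cred(0, M) = 0$.
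The connecting map of \eqref{ses_eqn} is therefore an isomorphism
\[
\rH^{q-1}\big(\Cred(\fh, M)\big) \xrightarrow{\ \cong\ } \rH^q(\cC).
\]
The quotient complex $\fh/\so(n) = \RR^n_{\dR}$ is also the cone of an identity map, so $\so(n) \subset \fh$ is a quasi-isomorphism.
The two parts of Lemma~\ref{invariance_lemma} now give quasi-isomorphisms
\[
\Cred(\fh, M) \longrightarrow \Cred(\so(n), M) \xleftarrow{\ \tau\ } \Cred(\so(n), B[n]) = \Cred(\so(n)) \otimes B[n].
\]
The last equality holds because the action on $B$ is trivial and $\Cred(\so(n))$ is finite-dimensional.
By the K\"unneth formula,
\[
\rH^q(\cC) \cong \bigoplus_{i+j = n+q-1} \rH^i_{\red}(\so(n)) \otimes \rH^j(B).
\]
Taking $q = 1$ and applying Lemma~\ref{lifting_lemma} completes the proof.
\end{proof}

\begin{remark}
One may also ask for an inner $\fg$-equivariant lift without prescribing any inner structure on the $\fh$-equivariant quantization.
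The relevant complex is then the kernel of the surjection $\Inn_{\fg} \to \Act_{\fh}$.
Its source is acyclic, so the same proof places the obstruction in \eqref{outer_eqn}, which is a direct summand of \eqref{inner_eqn}.
The theorem thus covers this version of the inner problem too.
\end{remark}

\begin{remark}
Although the proof does not use characteristic classes, it does recover them.
Let $W = \rC^\bullet(\so(n)_{\dR})$ be the Weil algebra, which maps to $\rC^\bullet(\fg)$ by pullback along $\fg \to \so(n)_{\dR}$.
Take cocycles $\eta \in \Cred(\so(n))$ and $f \in B$, and let $\widetilde\eta \in W$ be any cochain that restricts to $\eta$.
Since $\tau(f)$ is closed and $\fg$-invariant, the connecting map sends $[\eta] \otimes [f]$ to the class of
\[
(\rd_W \widetilde\eta) \otimes \tau(f) \in \cC.
\]
If $\widetilde\eta$ is a Chern--Simons element for an invariant polynomial $P$, meaning that $\rd_W \widetilde\eta = P$, this representative is $P \otimes \tau(f)$.
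In this way the Pontryagin classes and the Pfaffian label obstructions, as they do in \cite{EG}.
\end{remark}

\begin{example}
For Chern--Simons theory we have $n = 3$, and $L$ is a semisimple Lie algebra.
The space $\rH^\bullet_{\red}(\so(3))$ is a line in degree $3$, while $\rH^0_{\red}(L) = 0$ and $\rH^0(L) = \CC$.
So \eqref{outer_eqn} vanishes, and a lift exists to all orders.
The group \eqref{inner_eqn} is one-dimensional, spanned by the class of $p_1 \otimes 1$, where $p_1$ is the first Pontryagin polynomial.
\end{example}

\begin{remark}
We used nothing about $\so(n)$ except that it is a Lie algebra of linear vector fields.
In particular the case $n=2$, where it is not semisimple, needs no separate treatment.
The computation of $\rH^\bullet(\cC)$ holds verbatim for the inclusion $\fk \ltimes \RR^n_{\dR} \subset (\fk \ltimes \RR^n)_{\dR}$, where $\fk \subset \mathfrak{gl}(n)$ is any Lie subalgebra, reductive or not, with $\rH^\bullet_{\red}(\fk)$ in place of $\rH^\bullet_{\red}(\so(n))$.
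\end{remark}

\end{document}
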